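\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\rank}{\operatorname{rank}}

\title{Corners of graph algebras and Exel-Laca algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a $C^*$-algebra that is stably isomorphic to the $C^*$-algebra of an arbitrary countable graph. We give necessary and sufficient conditions for $A$ to be a graph algebra, and necessary and sufficient conditions for $A$ to be the Cuntz-Krieger algebra of a possibly infinite matrix. In particular, we determine which AF-algebras belong to each of the two classes.
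\end{abstract}

\maketitle

\section{Introduction}

There are two standard extensions of the Cuntz-Krieger algebras to infinite data: the $C^*$-algebras of countable graphs \cite{FLR}, and the algebras that R.~Exel and M.~Laca associate to infinite matrices \cite{EL}. The two classes agree up to stable isomorphism \cite{KMST}, and up to stable isomorphism they contain all AF-algebras \cite{Dr}. Neither class is closed under passing to full corners. For instance, $\mathsf M_{2^\infty}$ is not a graph algebra and $\mathbb C$ is not an Exel-Laca algebra. This raises the problem of deciding which members of a stable isomorphism class are graph algebras and which are Exel-Laca algebras.

For finite matrices, S.~Arklint and E.~Ruiz proved that every unital member of the class is a Cuntz-Krieger algebra \cite{AR}. With J.~Gabe they treated graphs with finitely many vertices, where an approximate unit of projections is all that is needed \cite{AGR}. T.~Crisp gave a sufficient condition for a corner cut out by vertices to be a graph algebra \cite{Cr}. For AF-algebras the problem was studied by T.~Katsura, A.~Sims and M.~Tomforde \cite{KST}, who found necessary conditions and sufficient conditions for both classes, with a gap between them. S.~Eilers, Katsura, Ruiz and Tomforde identified the unital AF graph algebras. They conjectured that an AF-algebra is a graph algebra whenever its unital quotients are of type~I and have finitely many ideals \cite{EKRT}.

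We solve the problem for both classes, with no restriction on the graph, the ideal lattice or the real rank. Theorem~\ref{t:graph} treats graph algebras. Apart from an approximate unit of projections and the expected finiteness of the unital quotients, there are exactly two obstructions. Both concern the way a unital quotient is attached to the rest of the algebra. One occurs at copies of the compact operators. The other occurs at purely infinite subquotients whose $K_0$- and $K_1$-groups have equal rank. Corollary~\ref{c:AFgraph} identifies the AF-algebras that are graph algebras. Its criterion is the one conjectured in \cite{EKRT} together with a comparison condition on projections, and Example~\ref{e:AF} shows that this condition cannot be left out.

Theorem~\ref{t:EL} treats Exel-Laca algebras. In real rank zero it says that a $C^*$-algebra stably isomorphic to an Exel-Laca algebra is itself one unless it has a nonzero finite-dimensional ideal, or has $\mathbb C$ or some $C(\N\cup\{\infty\},\mathsf M_k)$ as a quotient (Corollary~\ref{c:RR0}). This identifies the AF Exel-Laca algebras. It also shows that in the purely infinite case the theorem of Arklint and Ruiz holds for infinite matrices (Corollary~\ref{c:pi}). Both theorems take the stable isomorphism class as given: we do not address the description of the stable graph algebras.

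The proofs change the graph infinitely many times while keeping the corner fixed. The construction with spanning forests in Lemma~\ref{l:forest} is Crisp's \cite{Cr}. The elementary moves are variants of those in \cite{CG,DT,So}. Realizing an extension by adding edges and then appealing to classification is the strategy of \cite{EKTW,EGKRT}, and replacing one part of a graph by means of the Kirchberg-Phillips theorem is an idea from \cite{ERRS}. Here these replacements are made over an arbitrary ideal, and without disturbing a prescribed finite set of generators. This is what allows us to pass to a limit.

\section{Definitions and preliminaries}

Graphs and matrices are countable. An \emph{elementary} $C^*$-algebra is one isomorphic to $\K$ or to some $\mathsf M_k$. We write $\sim$ and $\precsim$ for Murray-von Neumann equivalence and subequivalence.

\begin{definition}
Let $E=(E^0,E^1,r,s)$ be a graph. A vertex is \emph{regular} if it emits a finite nonzero number of edges, and \emph{singular} otherwise. A \emph{Cuntz-Krieger $E$-family} consists of orthogonal projections $p_v$ and partial isometries $s_e$ with orthogonal ranges such that $s_e^*s_e=p_{r(e)}$, $s_es_e^*\le p_{s(e)}$, and $p_v=\sum_{s(e)=v}s_es_e^*$ for regular $v$. The \emph{graph algebra} $C^*(E)$ is generated by a universal such family.
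\end{definition}

For a finite set $T\subseteq s^{-1}(v)$ we put $p_{v,T}=p_v-\sum_{e\in T}s_es_e^*$. A set of vertices also denotes the graph formed by all edges between its members. If $H$ is hereditary, then $C^*(H)$ is a hereditary subalgebra of $C^*(E)$. The ideal it generates contains $p_v$ exactly when $v$ is in the saturation $\overline H$. The vertices of $\overline H\setminus H$ are regular, and an infinite path that meets $\overline H$ meets $H$. A \emph{return path} at $v$ is a closed path at $v$ that does not visit $v$ in between.

We use the following known results.

\begin{itemize}
\item[(F1)] A homomorphism on $C^*(E)$ that is nonzero on every $p_v$ is injective if it is equivariant for the gauge action \cite{BHRS}. It is also injective if the image of $s_\mu$ has $\T$ in its spectrum for every vertex-simple cycle $\mu$ without exits \cite{Sz1}.

\item[(F2)] Every projection in $C^*(E)\otimes\K$ is equivalent to a finite direct sum of projections $p_{v,T}$, with $T=\emptyset$ unless $v$ is an infinite emitter \cite{AMP,HLMRT}.

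\item[(F3)] Let $I$ be a gauge invariant ideal and $H=\{v\mid p_v\in I\}$. If $v\notin H$ emits finitely many edges into $E^0\setminus H$, let $p_v^H=p_{v,T}$ with $T$ the set of these edges. Such a vertex is \emph{breaking} if it is an infinite emitter and $T\ne\emptyset$. The ideal $I$ is generated by the projections $p_v$ and $p_v^H$ that it contains. The quotient is, equivariantly, the algebra of the graph $E^0\setminus H$ with a sink $v'$ added for each breaking $v$ with $p_v^H\notin I$. This sink receives a copy of each edge into $v$, and its projection is the image of $p_v^H$ \cite{BHRS}.

\item[(F4)] The groups $K_1(C^*(E))$ and $K_0(C^*(E))$ are the kernel and cokernel of the map $v\mapsto\sum_{s(e)=v}r(e)-v$ from the free abelian group on the regular vertices to that on all vertices \cite{DT2}.

\item[(F5)] Graph algebras, Exel-Laca algebras and AF-algebras are all stably isomorphic to algebras of row-finite graphs without sinks. Conversely, every graph algebra is stably isomorphic to an Exel-Laca algebra \cite{DT,KMST,Dr}.
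\end{itemize}

The algebra of a strongly connected graph is $\mathbb C$ if there are no edges, and is stably isomorphic to $C(\T)$ if the graph is a single cycle. Otherwise it is a UCT Kirchberg algebra, and every vertex has at least two return paths. If $E^0$ is finite, the minimal nonzero gauge invariant ideals are those generated by the \emph{terminal} (that is, hereditary) strongly connected components. Together with (F3) this gives:

\begin{itemize}
\item[(F6)] If $E$ is a finite graph without sinks, then no quotient of $C^*(E)$ by a gauge invariant ideal has an elementary ideal.
\end{itemize}

\begin{definition}
An ideal $I$ of a $C^*$-algebra is \emph{invariant} if $I\otimes\K$ is generated as an ideal by projections. A nonzero $C^*$-algebra is of \emph{graph type} if it is stably isomorphic to a graph algebra and has an approximate unit of projections.
\end{definition}

Homotopic projections are equivalent, so an invariant ideal is preserved by every circle action. By (F3), the invariant ideals of $C^*(E)$ are exactly the gauge invariant ones. Hence in an algebra of graph type, intersections and annihilators of invariant ideals are invariant. If $I$ is invariant, the invariant ideals of the quotient correspond to those containing $I$. We identify the ideals of a $C^*$-algebra with those of any full hereditary subalgebra. A nonzero corner of an algebra of graph type generates an invariant ideal, so by (F3) and (F5) it is again of graph type.

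\begin{definition}\label{d:EL}
Let $M$ be a $\{0,1\}$-matrix indexed by a set $\mathcal I$, with no zero rows. Let $\mathcal R$ be the ring of subsets of $\mathcal I$ generated by the singletons and the sets $r(i)=\{j\mid M(i,j)=1\}$. The \emph{Exel-Laca algebra} $\mathcal O_M$ is universal for partial isometries $s_i$ and a Boolean homomorphism $U\mapsto p_U$ from $\mathcal R$ to commuting projections such that $s_is_i^*=p_{\{i\}}$ and $s_i^*s_i=p_{r(i)}$.
\end{definition}

This agrees with the definition in \cite{EL}, see \cite{To,KMST}. The elements $s_\mu p_Us_\nu^*$, with $\mu$ and $\nu$ possibly empty words, span a dense subspace. A homomorphism on $\mathcal O_M$ that is equivariant for the gauge action and nonzero on every $s_i$ is injective \cite{To}. The fixed point algebra of the gauge action is AF, since $\mathcal O_M$ is an equivariant limit of algebras of finite graphs \cite{RS}. So here too the gauge invariant ideals are the invariant ones.

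\begin{definition}
A \emph{rooted graph} is a graph $E$ with a finite or infinite sequence of distinct sources $\rho_1,\rho_2,\dots$, called \emph{roots}. Its \emph{corner} is $PC^*(E)P$, where $P=\sum_np_{\rho_n}$ in the multiplier algebra.
\end{definition}

\begin{lemma}\label{l:roots}
Every $C^*$-algebra $A$ of graph type is the corner of a rooted graph in which every vertex is regular and can be reached from a root.
\end{lemma}

\begin{proof}
Write $A\otimes\K\cong C^*(E_0)\otimes\K$ with $E_0$ row-finite and without sinks. Take an increasing approximate unit of projections in $A$ and apply (F2) to its successive differences. We obtain vertices $v_1,v_2,\dots$ such that $A$ is the algebra of compact operators on the Hilbert module $\bigoplus_np_{v_n}C^*(E_0)$. Add a source $\rho_n$ with one edge to $v_n$ for each $n$. The corner of this graph is $A$. It is unchanged when we delete the vertices that cannot be reached from a root.
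\end{proof}

\section{Graph algebras inside graph algebras}

\begin{definition}
A \emph{remodelling} of a graph $G$ is a graph $G'$ with a Cuntz-Krieger $G'$-family in $C^*(G)$ that identifies $C^*(G')$ with a hereditary subalgebra of $C^*(G)$. It \emph{retains} a vertex or edge of $G$ if this also belongs to $G'$ and is represented by the same operator.
\end{definition}

Restriction to a hereditary set of vertices is a remodelling, and remodellings can be composed.

\begin{remark}\label{r:inj}
Suppose a $G'$-family in $C^*(G)$ has nonzero projections, and each cycle without exits in $G'$ is represented by $s_\mu$ for a closed path $\mu$ of positive length in $G$. The gauge action shows that the spectrum of $s_\mu$ is rotation invariant. So the family is faithful by (F1).
\end{remark}

\begin{lemma}\label{l:expand}
Let $e_1,e_2,\dots$ be distinct edges of $G$. Let $\Lambda_j$ be a finite set of paths with $\sum_{\lambda\in\Lambda_j}s_\lambda s_\lambda^*=p_{r(e_j)}$. Suppose $e_i$ occurs in a path of $\Lambda_j$ only if $i<j$. Replace each $e_j$ by edges from $s(e_j)$ to $r(\lambda)$ represented by $s_{e_j\lambda}$, for $\lambda\in\Lambda_j$. This is a remodelling, and it generates $C^*(G)$.
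\end{lemma}

\begin{proof}
The new range projections add up to $s_{e_j}s_{e_j}^*$, and the regular vertices are the same as before. So the relations hold. We recover $s_{e_j}=\sum_\lambda s_{e_j\lambda}s_\lambda^*$ by induction on $j$. Now apply Remark~\ref{r:inj}.
\end{proof}

We call this \emph{expanding} the edges $e_j$. Suppose $X$ is a set of regular vertices that contains no infinite path. By K\"onig's lemma, each vertex of $X$ is the source of only finitely many paths that stop on first leaving $X$. So any set of edges from $G^0\setminus X$ into $X$ can be expanded \emph{through $X$}, after which they end outside $X$.

\begin{lemma}\label{l:reroute}
Let $\Delta$ be an infinite set of edges emitted by a vertex $u$ of $G$. Let $R\subseteq C^*(G)$ be generated by all vertex projections and all $s_e$ with $e\notin\Delta$. Let $\Omega\subseteq G^0$ and $c\in\Omega$, and assume that in $R\otimes\K$:
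\begin{itemize}
\item[(1)] $p_v\precsim p_c$ for all $v\in\Omega$;
\item[(2)] for each finite $T\subseteq\Delta$ there is a finite $T'\subseteq\Delta\setminus T$ with $p_c\precsim\bigoplus_{e\in T'}p_{r(e)}$.
\end{itemize}
Remove the edges of $\Delta$ that end in $\Omega$, and add infinitely many edges from $u$ to $c$. The resulting graph is a remodelling of $G$ that retains all vertices and all edges outside $\Delta$.
\end{lemma}

\begin{proof}
The closed span $\cE$ of the spaces $s_eR$, $e\in\Delta$, is the Hilbert $R$-module $\bigoplus_{e\in\Delta}p_{r(e)}R$. Write $\cE=\cE'\oplus\cE''$, where $\cE''$ comes from the edges ending in $\Omega$, and put $\mathcal N=(p_cR)^\infty$. By (2), $\mathcal N$ is an orthogonal summand of $\cE$, so $\cE\cong\cE\oplus\mathcal N$. By (1), $\cE''$ is an orthogonal summand of $\mathcal N\cong\mathcal N^\infty$, so $\cE''\oplus\mathcal N\cong\mathcal N$. Hence $\cE\cong\cE'\oplus\mathcal N$.

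Replace the $s_e$, $e\in\Delta$, by the elements of $\cE$ that correspond to the canonical generators of $\cE'\oplus\mathcal N$. These are partial isometries with the required initial projections. Their ranges lie under $p_u$ and are orthogonal to each other and to the ranges of the remaining edges. They generate $\cE$ over $R$, so the new family generates $C^*(G)$. No cycle without exits passes through $u$, so Remark~\ref{r:inj} applies.
\end{proof}

\begin{definition}
A \emph{spanning forest} in a rooted graph is a set $\Phi$ of edges such that each vertex $v$ is the range of exactly one path $\tau(v)$ in $\Phi$ that starts at a root. We say that $w$ is \emph{below} $v$ if $v$ lies on $\tau(w)$. The \emph{children} of $v$ are the ranges of the edges of $\Phi$ emitted by $v$. We put
\[
\tilde p_v=s_{\tau(v)}s_{\tau(v)}^*,\qquad \tilde s_e=s_{\tau(s(e))}\,s_e\,s_{\tau(r(e))}^* .
\]
\end{definition}

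\begin{lemma}[cf.~\cite{Cr}]\label{l:forest}
Let $A$ be the corner of a rooted graph $G$ with a spanning forest $\Phi$.
\begin{itemize}
\item[(1)] $A$ is generated by the $\tilde p_v$ and the $\tilde s_e$ with $e\notin\Phi$. There is a circle action on $A$ for which the former have degree zero and the latter degree one.
\item[(2)] If there are finitely many vertices below each root, then $A$ is a graph algebra. If $G$ is finite, then $A$ is the algebra of a finite graph.
\end{itemize}
\end{lemma}

\begin{proof}
If $\mu$ and $\nu$ start at roots and have the same range, then $s_\mu s_\nu^*=\tilde s_\mu\tilde s_\nu^*$. Moreover $\tilde s_e=\tilde p_{r(e)}$ for $e\in\Phi$. The action is obtained by giving the edges of $\Phi$ degree zero and the others degree one. This proves (1).

For (2), let $q_v$ be $\tilde p_v$ minus the sum of $\tilde p_w$ over the children $w$ of $v$. These projections are orthogonal, and $\tilde p_v$ is the sum of $q_w$ over the vertices $w$ below $v$. We have $q_v=0$ exactly when $v$ is regular and emits only edges of $\Phi$. Define a graph whose vertices are the $v$ with $q_v\ne0$. For each $e\notin\Phi$ and each such vertex $w$ below $r(e)$, let there be an edge from $s(e)$ to $w$ represented by $\tilde s_eq_w$. A vertex is regular in this graph exactly when it is regular in $G$, and then $q_v=\sum\tilde s_e\tilde s_e^*$ over $e\in s^{-1}(v)\setminus\Phi$. So we have a Cuntz-Krieger family. By (1) and (F1) it generates $A$ and is faithful.
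\end{proof}

The last move replaces a purely infinite part of a graph. Recall that absorbing extensions of a separable nuclear $C^*$-algebra with the same class in $KK^1$ are conjugate by a unitary multiplier \cite{Bl}.

\begin{lemma}\label{l:absorb}
Let $Q$ be a Kirchberg algebra, let $N$ be separable and stable, and let $\sigma\colon Q\to\mathcal M(N)/N$ be a homomorphism. Suppose there are projections $p\in\sigma(Q)$ and $p'\perp\sigma(Q)$ with $1\precsim p$ and $1\precsim p'$. Then $\sigma$ is absorbing.
\end{lemma}

\begin{proof}
By the theorem of Elliott and Kucerovsky \cite{EK} (see \cite[Section~2]{Ga}), it suffices to prove that the unitized extension is purely large. This means that $\overline{xNx^*}$ contains a stable subalgebra that is full in $N$, for each element $x\notin N$ of the unitized extension algebra.

The class of $x^*x$ either does not annihilate $\sigma(Q)$, and then Cuntz dominates $p$, or it majorizes a positive multiple of $p'$. So $y^*x^*xy=1+b$ for some $y\in\mathcal M(N)$ and $b\in N$. Choose an isometry $t\in\mathcal M(N)$ with $\|t^*bt\|<1$. Then $w=xyt(1+t^*bt)^{-1/2}$ is an isometry, and $wNw^*$ is the required subalgebra.
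\end{proof}

\begin{definition}
A \emph{block} in $G$ is a row-finite subgraph $G_1$ with a partition $G_1^0=C\sqcup Z$ such that:
\begin{itemize}
\item a vertex that emits an edge of $G_1$ emits only edges of $G_1$;
\item in $G_1$, the set $Z$ is hereditary and every vertex can be reached from $C$;
\item the graph $C$ is strongly connected and $C^*(C)$ is purely infinite.
\end{itemize}
Here $C$ and $Z$ are regarded as subgraphs of $G_1$. A \emph{substitute} for the block is a strongly connected graph $C_0$ with at least two loops at each vertex, finitely many infinite emitters, and $K_*(C^*(C_0))\cong K_*(C^*(C))$. If $C_0$ is row-finite, we also require that finitely many vertex projections generate $C^*(Z)$ as an ideal.
\end{definition}

By (F1), $C^*(G_1)$ is a subalgebra of $C^*(G)$.

\begin{proposition}\label{p:replace}
Let $G_1$ be a block in $G$ with substitute $C_0$. Let $Y\subseteq C$ be a finite nonempty set that contains every vertex of $C$ receiving an edge not in $G_1$, and suppose $|C\setminus Y|\ge2$. Then $G$ has a remodelling $G'$ that retains $Y$, the vertices outside $C$, and the edges not emitted by $C$, and in which $C$ is replaced by a set $C'$ with the following properties.
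\begin{itemize}
\item[(1)] $C'$ consists of $Y$, the vertices of $C_0$, and one more vertex for each infinite emitter of $C_0$. The edges emitted by $C'$ end in $(C'\setminus Y)\cup Z$.
\item[(2)] For $v\in C'$, the projection $p_v$ is a full projection of $C^*(G_1)$.
\item[(3)] If $C_0$ is row-finite, then it is a subgraph of $G'$ and all vertices of $C'$ are regular.
\end{itemize}
Any family of blocks without common edges can be replaced simultaneously.
\end{proposition}

\begin{proof}
Put $B=C^*(G_1)$ and $R=C^*(Z)$. Let $J$ be the ideal of $B$ generated by $R$, and put $Q=B/J=C^*(C)$ and $Q_0=C^*(C_0)$. By (F2), every projection in $B\setminus J$ is full. The projections $p_c$, $c\in C$, are properly infinite. Fix distinct $c,c'\in C\setminus Y$. By the Kirchberg-Phillips theorem \cite{Ph}, $Q_0$ and $Q$ are stably isomorphic. So there is an isomorphism $\theta$ of $Q_0$ onto a hereditary subalgebra of $p_cQp_c$ that is orthogonal to some nonzero projection of $p_cQp_c$.

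We first construct a remodelling $G_0$ of $G_1$ that consists of $C_0$, $Z$ and edges from $C_0$ to $Z$. It will retain $Z$, and the vertices of $C_0$ will lie under $p_c$ and outside $J$. If $Z=\emptyset$, then $\theta$ does this. Assume $Z\neq\emptyset$.

The Hilbert $R$-module $\cE=\overline{p_cBR}$ is the orthogonal sum of the modules $s_\mu R$, where $\mu$ starts at $c$ and stops on entering $Z$. Infinitely many paths lead from $c$ to each vertex of $C$, so $\cE$ is an infinite multiple of a full countably generated module. Hence $\cE\cong\ell^2(R)$ by \cite[Proposition~7.4]{La}. The annihilator of $J$ is gauge invariant and contains no vertex projection, so it is zero. Thus
\[
\K(\cE)=p_cJp_c\subseteq p_cBp_c\subseteq\mathcal L(\cE),
\]
and we may regard $\theta$ as a Busby map $Q_0\to\mathcal L(\cE)/\K(\cE)$. It is absorbing by Lemma~\ref{l:absorb}.

Let $\mathcal T$ be the Toeplitz algebra of $C_0$. The kernel of $\mathcal T\to Q_0$ is a direct sum of elementary algebras, with minimal projections $g_v=p_v-\sum_{s(e)=v}s_es_e^*$ for regular $v$. The inclusion $c_0(C_0^0)\to\mathcal T$ is a $KK$-equivalence \cite{FR,Pi}. So there is an exact sequence
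\[
\prod_{v}K_0(R)\xrightarrow{\ 1-\mathsf A\ }\prod_{v\text{ regular}}K_0(R)\xrightarrow{\ \partial\ }KK^1(Q_0,R)\longrightarrow\prod_vK_1(R),
\]
where $\mathsf A$ is the adjacency matrix of $C_0$. The last map sends $[\theta]$ to the images of the classes $[\theta(p_v)]$ under the exponential map. These vanish, because $K_0(B)\to K_0(Q)$ is onto by (F4). Hence $[\theta]=\partial(y)$ for some $y$.

The matrix $\mathsf A-1$ has nonnegative entries and positive diagonal. Put $x=y+(\mathsf A-1)k$, where each $k_v$ is a large enough sum of classes $[p_z]$, $z\in Z$. Then $\partial(x)=[\theta]$, and each $x_v$ is a finite sum of classes $[p_z]$. If $C_0$ is row-finite, we may arrange that the vertices in one of these sums generate $R$ as an ideal. Define $G_0$ by letting each regular $v$ emit one edge to $z$ for each summand $[p_z]$ of $x_v$, and letting each infinite emitter emit one edge to every $z\in Z$.

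Let $P_0$ be the sum of the projections of $C_0$ in $\mathcal M(C^*(G_0))$, and put $\cE_0=\overline{P_0C^*(G_0)R}$. There are no breaking vertices for $Z$, so the quotient of $C^*(G_0)$ by the ideal generated by $R$ is $Q_0$. As above, this ideal is essential, and $p_v\cE_0\cong\ell^2(R)$ for each $v\in C_0^0$. Let $\theta_0\colon Q_0\to\mathcal L(\cE_0)/\K(\cE_0)$ be the Busby map. The canonical map $\mathcal T\to P_0C^*(G_0)P_0$ sends $g_v$ to a projection of class $x_v$, so $[\theta_0]=\partial(x)=[\theta]$ by naturality. By Lemma~\ref{l:absorb}, the extension $\theta_0\oplus0$ on $\cE_0\oplus\ell^2(R)$ is absorbing. Hence a unitary $\cE_0\oplus\ell^2(R)\to\cE$ conjugates $\theta_0\oplus0$ to $\theta$. Let $V$ be its restriction to $\cE_0$.

The algebra $C^*(G_0)$ acts faithfully on $\cE_0\oplus R$. It consists of all operators whose class modulo the compacts lies in $\theta_0(Q_0)\oplus0$. In the same way, the hereditary subalgebra of $B$ generated by $p_c$ and $R$ consists of all operators on $\cE\oplus R$ with class in $p_cQp_c\oplus0$. Conjugation by $V\oplus1$ maps $C^*(G_0)$ onto the operators supported on $VV^*\oplus1$ with class in $\theta(Q_0)\oplus0$. This is a hereditary subalgebra of $B$, and the map is the identity on $R$. So $G_0$ is as required.

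Next we put back $Y$. As $C^*(G_0)$ is full in $B$, (F2) shows that each $p_y$, $y\in Y$, is equivalent to a sum of projections $p_{v,T}$ of $G_0$. For $T\subseteq T'$ we have $p_{v,T}\sim p_{v,T'}\oplus\bigoplus_{e\in T'\setminus T}p_{r(e)}$. So we may assume that each summand is a vertex projection or is $p_{u,T_u}$, with one fixed set $T_u$ for each infinite emitter $u$. Choose partial isometries $t_u$ with $t_ut_u^*=p_{u,T_u}$ whose initial projections $p_{u'}$ are orthogonal and lie under $p_{c'}$. Let $u$ emit the edges of $T_u$ and an edge $t_u$ to a new vertex $u'$. Let $u'$ emit the edges $t_u^*s_e$ for $e\in s^{-1}(u)\setminus T_u$. Now each $p_y$ is equivalent to a sum of vertex projections. Add $y$ as a regular vertex whose edges implement this equivalence. The generated subalgebra $B_1$ of $B$ is still hereditary, because it contains partial isometries that carry the new projections, piece by piece, into $C^*(G_0)$. Properties (1)--(3) hold.

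Finally, add the vertices and edges of $G$ outside $G_1$. We obtain a Cuntz-Krieger family. Let $B'$ be the algebra it generates. Let $\mu$ and $\nu$ be paths of $G$ with retained sources and a common range. Cut them into maximal segments in $G_1$ and edges outside $G_1$. All cutting points are retained, and a segment in $G_1$ between retained vertices gives an element of $B_1$. If the common range is not retained, then the two last segments $\mu',\nu'$ lie in $G_1$, and $s_{\mu'}s_{\nu'}^*\in B_1$. Hence $p_vC^*(G)p_w\subseteq B'$ for all retained $v,w$. The other vertex projections lie in the ideal of $B_1$ generated by $Y$, so $B'$ is hereditary.

A vertex on a cycle without exits has a commutative corner, so by (2) it is not in $C'$. Thus Remark~\ref{r:inj} applies. For a family of blocks, the vertices of $C\setminus Y$ belong to no other block, and the same argument works with paths cut into maximal segments in single blocks.
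\end{proof}

\begin{lemma}\label{l:range}
Let $\Gamma_0,\Gamma_1$ be finitely generated abelian groups, with $\Gamma_1$ free and $d=\rank\Gamma_0-\rank\Gamma_1\ge0$. There is a strongly connected graph $C_0$ with finitely many vertices, exactly $d$ infinite emitters and at least two loops at each vertex, such that $K_i(C^*(C_0))\cong\Gamma_i$. If $d=0$, there is also such a graph with infinitely many vertices.
\end{lemma}

\begin{proof}
Write $\Gamma_1=\Z^r$ and $\Gamma_0=\Z^{r+d}\oplus\bigoplus_{i=1}^t\Z/n_i$, and put $k=1+t+r$. Take the $k\times(k+d)$ matrix with diagonal $(1,n_1,\dots,n_t,0,\dots,0)$ and zeros elsewhere. Add the first column to all other columns, and then the first row to all other rows. The result $M$ has positive entries. Take $k+d$ vertices. Let the vertex $v\le k$ emit $M(v,w)+\delta_{v,w}$ edges to $w$, and let the others emit infinitely many edges to every vertex. Now use (F4).

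If $d=0$, put $b=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and replace $M$ by $(M\oplus b\oplus b\oplus\cdots)(1_{k-1}\oplus b\oplus b\oplus\cdots)$. This matrix is row-finite, nonnegative and irreducible, and has positive diagonal. It gives the same kernel and cokernel, since $b$ is invertible over $\Z$.
\end{proof}

\section{$C^*$-algebras that are stably isomorphic to graph algebras}

\begin{definition}\label{d:conditions}
Let $A$ be of graph type. An invariant ideal $\fp$ is \emph{critical} if $A/\fp$ is unital and has a smallest nonzero invariant ideal $S_\fp$. We let $J_\fp$ be the intersection of the invariant ideals of $A$ that are not contained in $\fp$. Consider the following conditions.
\begin{itemize}
\item[(G1)] Each unital quotient of $A$ by an invariant ideal has finitely many invariant ideals.
\item[(G2)] Each critical ideal $\fp$ satisfies one of the following.
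\begin{itemize}
\item[(a)] $S_\fp$ is elementary, and there is a projection $q\in A\otimes\K$, not in $\fp\otimes\K$, such that $q\precsim p$ for every projection $p\in A\otimes\K$ whose image modulo $\fp$ is not in $S_\fp\otimes\K$.
\item[(b)] $S_\fp$ is stably isomorphic to $C(\T)$.
\item[(c)] $S_\fp$ is purely infinite and simple, its $K$-theory is finitely generated, and $\rank K_1(S_\fp)\le\rank K_0(S_\fp)$. If the ranks are equal, then the ideal $(\fp\cap J_\fp)\otimes\K$ is generated by one projection.
\end{itemize}
\end{itemize}
\end{definition}

\begin{proposition}\label{p:necessary}
Every graph algebra satisfies \textup{(G1)} and \textup{(G2)}.
\end{proposition}

\begin{proof}
A unital graph algebra has finitely many vertices, so (G1) follows from (F3). Let $\fp$ be critical in $C^*(E)$, let $H=\{v\mid p_v\in\fp\}$, and let $E'$ be the quotient graph of (F3). It has finitely many vertices and a unique terminal component $C$. Every vertex of $E'$ connects to $C$, and $S_\fp$ is stably isomorphic to $C^*(C)$. If $C$ is a sink $w$ or $w'$, put $q=p_w^H$. Otherwise put $q=p_w$ for some $w\in C$. In both cases $q\notin\fp$, and $q\le p_w\precsim p_v$ for every $v\notin H$.

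If $v$ emits an edge $e\notin T$ with $r(e)\notin H$, then $q\precsim p_{v,T}$. If it does not, then the image of $p_{v,T}$ in $C^*(E')$ is zero or is the projection of a sink. By (F2) this proves (a) when $C$ is a sink. When $C$ is not a sink, it shows that $q\precsim p$ for all projections $p\notin\fp\otimes\K$, so $J_\fp$ is generated by $p_w$. If $C$ is a cycle, then (b) holds.

In the remaining case $C^*(C)$ is a Kirchberg algebra. By (F4), its $K$-theory is finitely generated, and $\rank K_0-\rank K_1$ is the number of infinite emitters of the graph $C$. Suppose there are none. The projection $\sum_{v\in C}p_v^H$ generates an ideal $J'\subseteq\fp\cap J_\fp$, which contains $s_e$ for every edge $e$ leaving $C$. The full corner of $J_\fp/J'$ cut out by $\sum_{v\in C}p_v$ is therefore generated by a Cuntz-Krieger $C$-family, and so it is simple. Hence $J'=\fp\cap J_\fp$.
\end{proof}

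\begin{assumption}
Until Theorem~\ref{t:graph}, $A$ is of graph type and satisfies (G1) and (G2). We write $A$ as the corner of a rooted graph $E$ as in Lemma~\ref{l:roots}, and put $D=C^*(E)$.
\end{assumption}

Let $D_N$ be the ideal generated by the $p_{\rho_n}$ with $n>N$. Then $D_0=D$, and the quotient of $A$ by $D_N$ is unital or zero. By (G1) we can insert finitely many ideals between each $D_N$ and $D_{N-1}$ to obtain a chain of invariant ideals
\[
D=I_0\supseteq I_1\supseteq I_2\supseteq\cdots
\]
with no invariant ideal strictly between consecutive terms. Repetitions are allowed.

\begin{definition}
A \emph{model} is a remodelling $G$ of $E$ that retains all roots as sources. Its corner is then $A$, and $C^*(G)$ is full in $D$. Put $W_n(G)=\{v\in G^0\mid p_v\notin I_n\}$. The model is \emph{$n$-finite} if $W_n(G)$ is finite and contains all singular vertices.
\end{definition}

The graph $E$ is a $0$-finite model.

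\begin{proposition}\label{p:step}
Let $G$ be an $(n-1)$-finite model and let $F$ be a finite subgraph. There is an $n$-finite model $G'$ that retains $F$ and $W_{n-1}(G)$, with $W_{n-1}(G')=W_{n-1}(G)$.
\end{proposition}

\begin{proof}
Put $W=W_{n-1}(G)$, $H=\{v\mid p_v\in I_n\}$ and $L=G^0\setminus(W\cup H)$. We may assume that $L$ is infinite. We may also assume that $F$ contains $W$ and the finitely many roots outside $H$. The set $L\cup H$ is hereditary and consists of regular vertices, and $H$ is saturated. So the graph $L$ has no sinks, and $C^*(L)$ is a hereditary subalgebra of $I_{n-1}/I_n$. It is full and has no nontrivial gauge invariant ideals. Consequently every infinite path in $L$ meets every nonempty hereditary subset of $L$.

Let $\fp\supseteq I_n$ be the preimage of the annihilator of $I_{n-1}/I_n$ in $D/I_n$. Then $I_{n-1}/I_n$ is an essential ideal in $D/\fp$. So $\fp$ is critical, and $S_\fp$ is stably isomorphic to $C^*(L)$.

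We choose a hereditary subset $C$ of the graph $L$. If $L$ has a cycle, let $C$ be the set of vertices in $L$ that can be reached from it. Each of them connects back to the cycle, so $C$ is strongly connected. If $L$ has no cycle, then $C^*(L)$ is AF, so case (a) of (G2) holds. A vertex whose projection has minimal rank in $C^*(L)$ emits exactly one edge of $L$, and the range of this edge has the same property. We obtain a \emph{ray} $C=\{w_0,w_1,\dots\}$, in which the only edge of $L$ emitted by $w_i$ is an edge $e_i$ to $w_{i+1}$. We start the ray so late that it avoids $F$.

We claim that
\begin{equation}\label{eq:dom}
\text{every projection $q\notin\fp\otimes\K$ satisfies $p_c\precsim q$ for some $c\in C$.}
\end{equation}
By (F2) we may take $q=p_{v,T}$. Fix $c_0\in C$. Since $q\notin\fp$, we have $qC^*(G)p_{c_0}\not\subseteq I_n$. So $qs_\mu s_\nu^*\notin I_n$ for some paths with $s(\nu)=c_0$. Their common range $c$ lies in $C$. If $\mu$ has positive length, then $s_\mu s_\mu^*\le q$. Otherwise $v=c$ is regular and $T=\emptyset$. This proves the claim.

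\smallskip
\emph{Step 1: we make $L\setminus C$ finite.} The set $X=L\setminus C$ contains no infinite path. Expand through $X$ all edges from $W$ into $X$ that are not in $F$. Let $X_0$ be the finite set of vertices of $X$ that can be reached from $F^0\cap X$, and put $V=W\cup X_0$. Then $V\cup C\cup H$ is hereditary, and we restrict to it. If $C$ is finite, we are done. So assume that $C$ is infinite.

\smallskip
\emph{Step 2: we arrange that only finitely many vertices of $C$ receive edges from $V$.} We apply Lemma~\ref{l:reroute} in turn to each $u\in V$ that emits infinitely many edges into $C$. The set $\Delta$ will be a cofinite subset of $s^{-1}(u)$ that avoids $F$, and $\Omega$ will be cofinite in $C$. If $C$ is strongly connected, take $\Omega=C$ and any $c\in C$. Both hypotheses hold, because the projections of $C$ are subequivalent to each other via paths in $C$.

If $C$ is a ray, we take $c=w_j$ and $\Omega=\{w_i\mid i\ge j\}$. Hypothesis (1) holds for every $j$, and we must find $j$ and $\Delta$ for which (2) holds. Suppose first that $u$ emits infinitely many edges to some $v\in V$ that connects to $C$. Choose a path from $v$ to some $w_j$ and leave its edges out of $\Delta$. Then (2) holds.

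Otherwise, leave out of $\Delta$ the finitely many edges to vertices of $V$ that connect to $C$. The edges of $\Delta$ then end in the hereditary set $H'$ of vertices that do not connect to $u$, and $C\subseteq H'$. Take $q$ as in (G2)(a), and use \eqref{eq:dom} to choose $j$ with $p_{w_j}\precsim q$. Let $T\subseteq s^{-1}(u)$ be a finite set containing $s^{-1}(u)\setminus\Delta$. The projection $p_{u,T}$ majorizes infinitely many orthogonal projections outside $\fp$, so its image is not in the elementary ideal. Hence there is $x\in p_{u,T}C^*(G)p_{w_j}$ with $x^*x=p_{w_j}$. As $w_j$ does not connect to $u$, we have
\[
x\in\bigoplus_{e\in\Delta\setminus T}s_eC^*(H').
\]
Truncate $x$ to a large finite sum and take its polar part. This gives (2), with the subequivalence implemented over $C^*(H')$.

\smallskip
\emph{Step 3: the case of a ray.} Choose $m$ such that no $w_i$ with $i\ge m$ receives an edge from $V$. If only finitely many edges leave the ray, take $m$ so large that none leaves from such a $w_i$. Delete the $w_i$ with $i>m$, and replace the edges emitted by $w_m$ by the paths
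\[
e_m\cdots e_{i-1}f,\qquad i\ge m,\quad f\in s^{-1}(w_i)\setminus\{e_i\}.
\]
Then $w_m$ is singular, and we have a Cuntz-Krieger family. A path between retained vertices is a product of edges of the new graph. A path from a retained vertex to a deleted $w_i$ ends with $\lambda=e_m\cdots e_{i-1}$, and $s_\lambda s_\lambda^*$ is $p_{w_m}$ minus finitely many new range projections. So the family generates a hereditary subalgebra. It is faithful by Remark~\ref{r:inj}, and it is the required model.

\smallskip
\emph{Step 4: the strongly connected case.} Now (G2)(c) holds. Put $d=\rank K_0(S_\fp)-\rank K_1(S_\fp)$, and let $Z_0$ be the set of vertices in $H$ that can be reached from $C$. By \eqref{eq:dom}, $J_\fp$ is the ideal generated by $C$. So $C^*(C\cup Z_0)$ is full in $J_\fp$, and by (F3), $C^*(Z_0)$ is full in $\fp\cap J_\fp$. A projection in the closure of an increasing union of ideals lies in one of them. Hence if $d=0$, finitely many vertex projections generate $C^*(Z_0)$ as an ideal.

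To protect $F$, put $X_1=F^0\cap C$ and $C_1=C\setminus X_1$. Expand each edge from $C_1$ into $X_1$ along the paths that stop on leaving $X_1$ or after $|X_1|$ edges, whichever comes first. Any excursion through $X_1$ can be shortened so that it repeats no vertex. So the graph $C_1$ is now strongly connected, and it reaches all of $Z_0$ without passing through $X_1$.

The expansion does not change $C^*(C)$. The map in (F4) for $C_1$ is the one for $C$, preceded by the inclusion $\Z^{(C_1)}\to\Z^{(C)}$ and followed by the projection $\Z^{(C)}\to\Z^{(C_1)}$. Since $X_1$ is finite, $K_*(C^*(C_1))$ is finitely generated. By additivity of the index, the difference of its ranks is again $d$.

Let $G_1$ be the part of the graph that can be reached from $C_1$ without using edges emitted by $X_1$. It is a block, whose set $Z$ consists of $Z_0$ and finitely many sinks from $X_1$. Lemma~\ref{l:range} gives a substitute with finitely many vertices. By Step~2, only finitely many vertices of $C_1$ receive edges from outside $G_1$. So Proposition~\ref{p:replace} replaces $C_1$ by a finite set of vertices and retains $F$. By part (2) of that proposition, the projections of these vertices lie in $I_{n-1}\setminus I_n$. This is the required model.
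\end{proof}

\begin{proposition}\label{p:limit}
There is a model $G$ such that every $W_n(G)$ is finite and every singular vertex lies in some $W_n(G)$.
\end{proposition}

\begin{proof}
Let $(a_k)$ be dense in $D$. Start with $G_0=E$ and $F_0=\emptyset$. Given $F_{n-1}\subseteq G_{n-1}$, let $G_n$ be an $n$-finite model retaining $F_{n-1}$, as in Proposition~\ref{p:step}. Choose a finite subgraph $F_n\subseteq G_n$ that contains $F_{n-1}$ and the root $\rho_n$, if there is one, such that for $v,w\in F_{n-1}^0$:
\begin{itemize}
\item $F_n$ contains all edges emitted by $v$ if there are finitely many, and at least $n$ of them otherwise;
\item for $k\le n$, the element $p_va_kp_w$ is within $1/n$ of the algebra generated by the vertices and edges of $F_n$.
\end{itemize}
Put $G=\bigcup_nF_n$.

Suppose $v\in F_{n-1}^0$ is regular in $G_n$. Then $p_v$ is the sum of the range projections of its edges in $F_n$, so $v$ has the same edges in all later models and in $G$. If this happens for no $n$, then $v$ is singular in $G$. It is then also singular in some $G_n$, so $p_v\notin I_n$. Thus we have a Cuntz-Krieger $G$-family. A cycle without exits in $G$ has no exits in some $G_n$, so the family is faithful by (F1). It generates a hereditary subalgebra by the second condition on $F_n$. Finally, $W_n(G)\subseteq W_n(G_n)$.
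\end{proof}

\begin{proposition}\label{p:finite-trees}
There is a model with a spanning forest that has finitely many vertices below each root.
\end{proposition}

\begin{proof}
Let $G$ be as in Proposition~\ref{p:limit}. Let $H_N$ be the set of vertices that can be reached from a root $\rho_n$ with $n>N$. Its saturation $\overline H_N=\{v\mid p_v\in D_N\}$ is cofinite, and $\overline H_0=G^0$. Put
\[
\Gamma=\bigcup_{N\ge1}\bigl(H_{N-1}\setminus\overline H_N\bigr).
\]
This set contains all singular vertices. The set $\Gamma\setminus H_N$ is finite, since it does not meet $\overline H_N$. For each $j$, every infinite path meets $\Gamma\cup H_j$. Indeed, let $N\le j$ be largest such that the path meets $\overline H_N$. Then the path meets $H_N$, and if $N<j$ it does so in a vertex of $\Gamma$.

Enumerate the vertices as $v_1,v_2,\dots$. Let $S_j$ be the set of vertices of $H_j$ at which some path from $v_j$ first meets $\Gamma\cup H_j$. It is finite by K\"onig's lemma. Let $S$ be the union of $\Gamma$, the roots and all $S_j$. Then $S\subseteq H_0$, and $S\setminus H_N$ is finite for each $N$. The complement of $S$ consists of regular vertices and contains no infinite path. Expand all edges leaving $S$ through this complement, and restrict to $S$. This does not change which vertices of $S$ connect to each other.

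For $v\in S$, let $\ell(v)$ be the supremum of those $n$ for which $\rho_n$ connects to $v$. Then $\ell(\rho_n)=n$, the function $\ell$ does not decrease along paths, and it takes each finite value finitely often. The set $X=\{v\mid\ell(v)=\infty\}$ is hereditary. It avoids $\Gamma$, so its vertices are regular.

Enumerate $X$ as $w_1,w_2,\dots$. Choose paths from roots to $w_j$, and let $t_j$ be the last vertex outside $X$ on the $j$th path. By using late enough roots we make $\ell(t_j)$ strictly increasing. Let the path continue from $t_j$ as $e_j\mu_j$, and expand $e_j$ along all paths of length $|\mu_j|$. There is now an edge from $t_j$ to $w_j$.

Let $\Phi$ consist of these edges and, for each $v\notin X$ that is not a root, the last edge of a shortest path from $\rho_{\ell(v)}$ to $v$. The function $\ell$ is constant on such a path. So $\Phi$ is a spanning forest. The vertices below $\rho_n$ are those with $\ell(v)=n$ and at most one $w_j$.
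\end{proof}

\begin{theorem}\label{t:graph}
Let $A$ be a nonzero $C^*$-algebra that is stably isomorphic to a graph algebra. Then $A$ is isomorphic to a graph algebra if and only if it has an approximate unit of projections and satisfies \textup{(G1)} and \textup{(G2)}.
\end{theorem}

\begin{proof}
Finite sums of vertex projections form an approximate unit, so the conditions are necessary by Proposition~\ref{p:necessary}. They are sufficient by Proposition~\ref{p:finite-trees} and Lemma~\ref{l:forest}.
\end{proof}

\begin{corollary}\label{c:AFgraph}
A nonzero AF-algebra $A$ is a graph algebra if and only if the following hold.
\begin{itemize}
\item[(1)] Every unital quotient of $A$ is of type~I and has finitely many ideals.
\item[(2)] For every irreducible representation $\pi$ with $\pi(A)$ unital, there is a projection $q\in A$ with $\pi(q)\ne0$ such that $q\precsim p$ for every projection $p\in A$ for which $\pi(p)$ has infinite rank.
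\end{itemize}
\end{corollary}

\begin{proof}
By (F5), $A$ is of graph type, and all its ideals are invariant. Under (G1), the critical ideals are the primitive ideals with unital quotient. The algebras $S_\fp$ are all elementary exactly when the unital quotients are of type~I. Each projection in $A\otimes\K$ is equivalent to a finite sum of projections in $A$, so (2) is the remaining part of (G2)(a).
\end{proof}

The next corollary contains the main theorem of \cite{AGR}, where $B$ is unital. It also shows that every algebra of graph type without unital quotients is a graph algebra, which for AF-algebras was proved in \cite{KST}.

\begin{corollary}
Let $A$ have an approximate unit of projections and be stably isomorphic to a graph algebra $B$. Suppose that whenever the quotient of $A$ by an invariant ideal is unital, so is the corresponding quotient of $B$. Then $A$ is a graph algebra.
\end{corollary}

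\begin{proof}
Conditions (G1) and (G2) depend only on the stabilization and on which quotients are unital. So they pass from $B$ to $A$.
\end{proof}

Neither the comparison condition in (G2)(a) nor the last condition in (G2)(c) follows from the others.

\begin{example}\label{e:AF}
Let $e_n$ be the projection onto the first $n$ basis vectors of $\ell^2(\N)$, and regard $\mathsf M_n$ as $e_n\K e_n$. Let $A$ consist of the sequences $(x_n)\in\prod_n\mathsf M_{n+1}$ such that $\|x_n-e_nxe_n\|\to0$ for some $x\in\K+\mathbb C1$. It is an extension of $\K+\mathbb C1$ by $\fp=\bigoplus_n\mathsf M_{n+1}$, and hence is AF.

The projections $e_{n+1}-e_n\in\mathsf M_{n+1}\subseteq A$ tend strictly to zero. So a unital quotient kills all but finitely many summands of $\fp$, and condition (1) of Corollary~\ref{c:AFgraph} holds. A projection $q\notin\fp$ has a nonzero $m$th coordinate for some $m$. It is then not subequivalent to $(0,\dots,0,e_{m+1},e_{m+2},\dots)$, whose image in $\K+\mathbb C1$ is the unit. So (2) fails, and $A$ is not a graph algebra although it satisfies the criterion conjectured in \cite{EKRT}.
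\end{example}

\begin{example}
Take the infinite graph of Lemma~\ref{l:range} with trivial $K$-theory, with vertices $c_1,c_2,\dots$. Add sinks $z_n$ and an edge from $c_n$ to $z_n$. Let $A$ be the full corner cut out by $p_{c_1}+\sum_np_{z_n}$. The sinks generate an ideal $\fp\cong c_0\otimes\K$, with $A/\fp\cong\mathcal O_2$ and $J_\fp=A$. So the last condition in (G2)(c) fails. A unital quotient kills all but finitely many $p_{z_n}$, so (G1) holds. The other critical ideals correspond to the sinks, and they satisfy (a) with $q=p_{z_n}$.
\end{example}

\section{$C^*$-algebras that are stably isomorphic to Exel-Laca algebras}

\begin{definition}\label{d:toeplitz}
An irreducible representation $\pi$ of $A$ is of \emph{Toeplitz type} if its kernel is invariant and $\pi(A)$ is of type~I and isomorphic to the algebra of a finite graph. Consider the following conditions, required for every $\pi$ of Toeplitz type.
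\begin{itemize}
\item[(L1)] $\pi$ is not one-dimensional.
\item[(L2)] $\{\pi\}$ is not open in the spectrum of $A$.
\item[(L3)] $\pi$ is not the point-norm limit of a sequence of pairwise inequivalent representations of Toeplitz type on the same Hilbert space.
\end{itemize}
\end{definition}

The basic examples of $\pi(A)$ are the matrix algebras and the Toeplitz algebra.

\begin{proposition}\label{p:ELnecessary}
Every Exel-Laca algebra satisfies \textup{(L1)}--\textup{(L3)}.
\end{proposition}

\begin{proof}
Let $A=\mathcal O_M$, and put $e_i=s_is_i^*$, $f_i=s_i^*s_i$ and $\cB=\{p_U\mid U\in\mathcal R\}$. Call a state a \emph{vacuum state} if it is multiplicative on $\cB$ and vanishes on all $e_i$. Such a state vanishes on $s_\mu p_Us_\nu^*$ unless both words are empty. So it is gauge invariant and is determined by its values on the $f_i$. A state majorized by a multiple of it is a vacuum state with the same values, so it is pure.

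Let $\pi$ be of Toeplitz type, acting on $\mathcal H$, with $\pi(A)\cong C^*(F)$ and $F$ finite. Since $\pi(A)$ is of type~I, its smallest nonzero ideal is $\K(\mathcal H)$. So $F$ has a unique terminal component, which is a sink, and $\pi(A)/\K(\mathcal H)$ is the algebra of a finite graph without sinks.

We claim that $X=\{i\mid\pi(s_i)\ne0\}$ is finite. If not, choose unit vectors in infinitely many of the spaces $\pi(e_i)\mathcal H$. A weak$^*$ cluster point of their vector states is a state on the unital algebra $\pi(A)$. It vanishes on $\K(\mathcal H)$ and is a vacuum state on $A$. Its GNS representation is an irreducible representation of $\pi(A)/\K(\mathcal H)$ with invariant kernel. The image is of type~I, so it has an elementary ideal. This contradicts (F6).

Next we claim that $g=1-\sum_{i\in X}\pi(e_i)$ has rank one. If $g=0$, then each $\pi(f_i)$ is a sum of projections $\pi(e_j)$. So $\pi(A)$ is the quotient of a Cuntz-Krieger algebra by a gauge invariant ideal, which again contradicts (F6). Thus $g\ne0$, and $g\mathcal H$ contains a joint unit eigenvector $\xi$ for the $\pi(f_i)$, $i\in X$. The vectors $\pi(s_\mu)\xi$ span an invariant subspace, which is therefore dense. For nonempty $\mu$ they are orthogonal to $g\mathcal H$. This proves the claim. The vector state $\omega_\pi$ of $\xi$ is a vacuum state.

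If $\dim\mathcal H=1$, then $X=\emptyset$ and $\pi=0$. This proves (L1).

Suppose $\{\pi\}$ is open. Then $\pi$ maps an ideal of $A$ isomorphically onto $\K(\mathcal H)$. Let $z$ be the element of this ideal with $\pi(z)=g$. Then $\omega_\pi(z)=1$, and $e_jz=0$ for all $j$. Choose a linear combination $a$ of elements $s_\mu p_Us_\nu^*$ with $\|a-z\|<1/2$. There is $b\in\cB$ with $\omega_\pi(b)=1$ and $bp_U=\omega_\pi(p_U)b$ for each $U$ occurring in $a$. As $b$ is not a finite sum of projections $e_j$, it majorizes infinitely many of them. Choose such a $j$ that occurs in none of the words of $a$. Then $e_jae_j=\omega_\pi(a)e_j$. This element has norm both less than and greater than $1/2$, which proves (L2).

Finally, let $\pi_n\to\pi$ in the point-norm topology, with each $\pi_n$ of Toeplitz type. For large $n$, the projection $1-\sum_{i\in X}\pi_n(e_i)$ has rank one. By the second claim, applied to $\pi_n$, we get $\pi_n(s_j)=0$ for $j\notin X$. So $\omega_{\pi_n}$ is determined by its values on the $f_i$ with $i\in X$. Hence the $\pi_n$ fall into finitely many equivalence classes. This proves (L3).
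\end{proof}

For a vertex $w$, let $U_w$ be the set of vertices that connect to $w$. Call $w$ a \emph{junction} if it receives at least two edges.

\begin{lemma}\label{l:junctions}
The rooted graph in Lemma~\ref{l:roots} can be chosen so that, whenever $w$ is not a junction, $U_w$ is finite and none of its vertices has two return paths.
\end{lemma}

\begin{proof}
Consider the finite strongly connected components $C$ with $C^*(C)$ purely infinite. In each of them, subdivide one edge by two new vertices. This does not change the corner, since expanding through the new vertices undoes it. Each $C$ with all the edges it emits is a block, in which $Z$ is a finite set of sinks. Let $Y$ be the set of old vertices of $C$, and take the infinite substitute from Lemma~\ref{l:range}. Apply Proposition~\ref{p:replace} to all these blocks, and delete the vertices that cannot be reached from a root. Now every vertex with two return paths lies in an infinite strongly connected component.

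Fix a spanning forest $\Phi$, and let $U_w$ be infinite. For each $v\in U_w\setminus\{w\}$, mark the first edge of a shortest path from $v$ to $w$. The marked edges form an infinite tree. Each vertex emits at most one marked edge and receives at most one edge of $\Phi$. Moreover, marked paths are finite going forwards, and paths in $\Phi$ are finite going backwards. So the marked edges in $\Phi$ form disjoint finite paths. Hence infinitely many marked edges lie outside $\Phi$.

Enumerate the vertices $w$ with $U_w$ infinite as $w_1,w_2,\dots$. By the last paragraph, we can choose recursively a shortest path $e_j\mu_j$ from some vertex to $w_j$, such that $e_j\notin\Phi$ and $s(e_j)$ lies on none of the earlier paths. Expand $e_j$ along $\mu_j$ and along the paths that follow an initial part of $\mu_j$ and then leave it by a single edge. Lemma~\ref{l:expand} applies, because $s(e_i)$ is not on $\mu_j$ for $i\ge j$.

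The forest $\Phi$ is retained, so every vertex can still be reached from a root, and each $w_j$ is now a junction. Paths of the new graph represent paths of the old graph. So if $w$ is not a junction, then $U_w$ is contained in the old set $U_w$, which was finite. Two return paths at a vertex of $U_w$ would represent closed paths of the old graph with orthogonal range projections. The vertex would then lie in an infinite component of the old graph, which is impossible.
\end{proof}

\begin{assumption}
Until Theorem~\ref{t:EL}, $A$ is of graph type and satisfies (L1)--(L3). We write it as the corner of a graph $E$ as in Lemma~\ref{l:junctions}. Let $\Xi_v$ be the set of infinite paths starting at $v$ in which no edge ends at a junction.
\end{assumption}

\begin{lemma}\label{l:Xi}
The set $\Xi_v$ is finite for every vertex $v$, and it is empty if $v$ is a root. From every vertex there is a path of positive length to a junction.
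\end{lemma}

\begin{proof}
Let $x\in\Xi_v$. A cycle without junctions cannot be reached from a root, so $x$ repeats no vertex. The set $U_v$ is finite, so we can choose a vertex $y\notin U_v$ on $x$. Then $y$ lies on no cycle, since such a cycle would have to pass through $v$. Thus $U_y$ is a finite graph in which $y$ is a sink and every vertex connects to $y$. Its algebra is of type~I, because no vertex has two return paths.

The algebra $C^*(E)$ acts, by prefixing edges, on the $\ell^2$-space of the infinite paths that share a tail with $x$. Let $\pi_x$ be the resulting representation of $A$ on the paths that start at roots. Each of these passes through $y$ exactly once and then follows $x$. So $\pi_x$ acts on the space $\mathcal H_y$ whose basis is the set of paths from roots to $y$. Its image is the corner of the rooted graph $U_y$, in the faithful irreducible representation given by the sink $y$. By Lemma~\ref{l:forest}, this is the algebra of a finite graph. Path length implements the gauge action, so the kernel is invariant. Hence $\pi_x$ is of Toeplitz type. If $v$ is a root, it is one-dimensional, contrary to (L1).

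The space $\Xi_v$ is compact. If it is infinite, there are distinct $x_n$ converging to some $x$, and we may assume that all pass through $y$. The representations $\pi_{x_n}$ on $\mathcal H_y$ are inequivalent, because two of the paths have no common vertex after they part. Let $\mu,\nu$ start at roots and have range $w$. If $w\in U_y$, then $\pi_{x_n}(s_\mu s_\nu^*)$ does not depend on $x_n$. Otherwise it depends only on whether $w$ lies on $x_n$. For large $n$ this happens exactly when $w$ lies on $x$. So $\pi_{x_n}\to\pi_x$ in the point-norm topology, contrary to (L3).

Suppose no path of positive length from $v$ ends at a junction. Then there are only finitely many infinite paths from $v$. So some vertex $w$ that can be reached from $v$ is the source of just one infinite path $x$, and $x\in\Xi_w$. Then $p_w$ is a minimal projection, and $\{\pi_x\}$ is open, contrary to (L2).
\end{proof}

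\begin{lemma}\label{l:dense}
There is a spanning forest $\Phi$ of $E$ such that below every vertex there is a vertex emitting an edge outside $\Phi$.
\end{lemma}

\begin{proof}
We start with the roots and treat the vertices $v$ in turn, adding finitely many edges each time. First extend the forest so that it contains $v$. Choose $v'$ below $v$ that emits no edge of the current forest. Take a shortest path of positive length from $v'$ to a junction $m$, and let $e$ be its last edge. The intermediate vertices each receive only one edge, so they are not yet in the forest. Add them.

If $m$ is already in the forest, then $e$ will never be added. Otherwise let $f\ne e$ be an edge ending at $m$. If some path from a root to $s(f)$ avoids $m$, use it to extend the forest to $s(f)$, and then add $f$. Again $e$ will never be added. If every path from a root to $s(f)$ meets $m$, add $e$. Then $f$ will never be added, and $s(f)$ will be below $m$ in the final forest. In each case $v$ has the required property.
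\end{proof}

\begin{theorem}\label{t:EL}
Let $A$ be a nonzero $C^*$-algebra that is stably isomorphic to an Exel-Laca algebra, or equivalently to a graph algebra. Then $A$ is isomorphic to an Exel-Laca algebra if and only if it has an approximate unit of projections and satisfies \textup{(L1)}--\textup{(L3)}.
\end{theorem}

\begin{proof}
The projections $p_U$ form an approximate unit in $\mathcal O_M$, so the conditions are necessary by Proposition~\ref{p:ELnecessary}. For the converse, let $\Phi$ be as in Lemma~\ref{l:dense}. The partial isometries $\tilde s_e$, $e\notin\Phi$, have initial projections $\tilde p_{r(e)}$ and orthogonal range projections $a_e$, and
\begin{equation}\label{eq:tree}
\tilde p_v=\sum_{w\text{ child of }v}\tilde p_w+\sum_{e\in s^{-1}(v)\setminus\Phi}a_e .
\end{equation}

Let $w$ be a junction. The finitely many paths in $\Xi_w$ lie in $\Phi$. Choose a positive length at which they have all parted, and let $y_1,\dots,y_k$ be their vertices at that length. Choose one edge $e\notin\Phi$ ending at $w$, and replace $\tilde s_e$ by the nonzero elements among
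\[
\tilde s_e\tilde p_{y_1},\ \dots,\ \tilde s_e\tilde p_{y_k},\ \ \tilde s_e\Bigl(\tilde p_w-\sum_l\tilde p_{y_l}\Bigr).
\]
Do this for every junction, and let $(t_i)_{i\in\mathcal I}$ be the resulting family. Put $e_i=t_it_i^*$ and $f_i=t_i^*t_i$. The $e_i$ are orthogonal, and each $a_e$ is a finite sum of them.

By \eqref{eq:tree}, the finite orthogonal sums of projections $\tilde p_v$ and $e_i$ form a Boolean ring $\cB^+$ in which each $e_i$ is an atom. By the choice of $\Phi$, every nonzero element of $\cB^+$ majorizes some $e_i$. So $b\mapsto\{i\mid e_i\le b\}$ embeds $\cB^+$ in the subsets of $\mathcal I$. Put $M(i,j)=1$ if $e_j\le f_i$, and $M(i,j)=0$ otherwise. Then $M$ has no zero rows, and the embedding carries the subring $\cB$ generated by the $e_i$ and $f_i$ onto the ring $\mathcal R$ of Definition~\ref{d:EL}. We obtain a homomorphism $\mathcal O_M\to A$ with $s_i\mapsto t_i$. It is equivariant for the action in Lemma~\ref{l:forest}, and hence injective.

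Its image contains all $\tilde s_e$ with $e\notin\Phi$. It remains to prove that $\tilde p_v\in\cB$ for all $v$. Call $v$ \emph{bad} if this fails. A junction $w$ is not bad, since $\tilde p_w$ is a sum of projections $f_i$. By \eqref{eq:tree}, a bad vertex has a bad child. So a bad vertex $v$ is the source of a path in $\Xi_v$ all of whose vertices are bad.

Suppose there is such a path, and extend it backwards in $\Phi$ to a root. By Lemma~\ref{l:Xi} it contains a junction. Let $w$ be the last one, and let $x\in\Xi_w$ be the part of the path after $w$. Then $x$ passes through one of the vertices $y_l$ chosen for $w$. This vertex is not bad, and the tail of $x$ is the only path in $\Xi_{y_l}$. So a child of $y_l$ that is not on $x$ cannot be bad. By \eqref{eq:tree}, the child on $x$ is not bad either. By induction, no vertex of $x$ after $y_l$ is bad. This is a contradiction.
\end{proof}

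\begin{corollary}\label{c:RR0}
Let $A$ be a nonzero AF-algebra, or more generally a nonzero $C^*$-algebra of real rank zero that is stably isomorphic to a graph algebra. Then $A$ is an Exel-Laca algebra if and only if it has no nonzero finite-dimensional ideal and no quotient isomorphic to $\mathbb C$ or to $C(\N\cup\{\infty\},\mathsf M_k)$ for any $k$.
\end{corollary}

\begin{proof}
The algebra $A$ is of graph type, and all its ideals are invariant. A type~I algebra of a finite graph with a cycle has a subquotient stably isomorphic to $C(\T)$, so it does not have real rank zero. Thus the representations of Toeplitz type are the finite-dimensional irreducible ones. Conditions (L1) and (L2) exclude the quotient $\mathbb C$ and the finite-dimensional ideals. Suppose pairwise inequivalent $k$-dimensional irreducible representations converge to an irreducible one, which we may assume is inequivalent to all of them. They give a homomorphism to $C(\N\cup\{\infty\},\mathsf M_k)$, which is onto by the Stone-Weierstrass theorem for type~I algebras. Conversely, such a quotient violates (L3).
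\end{proof}

\begin{corollary}\label{c:pi}
Let $B$ be a purely infinite Exel-Laca algebra. Then every nonzero hereditary subalgebra of $B\otimes\K$ is an Exel-Laca algebra. In particular, so is every nonzero corner of $B$, and so is every $C^*$-algebra stably isomorphic to $B$.
\end{corollary}

\begin{proof}
Purely infinite graph algebras have real rank zero \cite{HS}, so by (F5) the same holds for $B$. A hereditary subalgebra of $B\otimes\K$ therefore has real rank zero and is stably isomorphic to an invariant ideal, and hence to a graph algebra. It is purely infinite, so it has no finite-dimensional representations. Now apply Corollary~\ref{c:RR0}.
\end{proof}

\end{document}
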